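# On the Approximability of $L_1$ Subspace Fitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well a $j$-flat can be fitted to a point set in polynomial time, when the cost is the sum of Euclidean distances. This is the $(j,1)$-projective clustering problem, also called robust subspace approximation. The best known approximation factor was $O(\sqrt j)$, and NP-hardness was known only for factors $1+1/\mathrm{poly}(d)$. We give an $O(j^{1/4}\log j)$-approximation algorithm, and we show that a power of $j$ is unavoidable. Under Gap-ETH, every polynomial-time algorithm loses a factor $j^{\Omega(1)}$. Under ETH, none achieves $j^{1/(\log\log j)^{\kappa}}$, for an absolute constant $\kappa$. Under the planted sparse vector conjecture, the exponent $1/4$ is optimal.

## 1 Introduction

This article concerns the $L_1$ shape fitting problem in which the shapes are $j$-flats. An instance is a finite multiset $P\subset\mathbb R^d$ and an integer $j$. We seek a $j$-flat $F$ that minimizes $\mathrm{dist}(P,F)=\sum_{p\in P}\mathrm{dist}(p,F)$, where $\mathrm{dist}$ is the Euclidean distance. With squared distances, the singular value decomposition solves the problem. The sum of distances is its standard robust replacement.

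Varadarajan and Xiao [VX12], building on [LS10, FL11], showed that this problem has total sensitivity bounded in terms of $j$ alone, and hence has small coresets. Later work removed the dimension from the coreset size [SW18], and coresets of size $\tilde O(j\epsilon^{-2})$ are now known [LMW26]. So the input can be compressed almost optimally. Compression does not tell us how to find a good flat, however. The construction in [VX12] itself begins by asking for an approximately optimal shape.

The known $(1+\epsilon)$-approximation algorithms take time exponential in $j$ [SV07, DV07, CW15]. In polynomial time, Clarkson and Woodruff [CW15] obtain a factor $\mathrm{poly}(j)$, and Greenhut and Feldman [GF25] obtain $\sqrt d$. A dimension reduction turns the latter into $O(\sqrt j)$, which is the best bound that we know of.

For the $z^{\rm th}$ power of the distance with $z>2$, a constant factor is achievable and a comparable constant is hard [DTV11, GRSW12]. For $z=1$, NP-hardness is known only for the factor $1+1/\mathrm{poly}(d)$ [CW15]. A larger gap can be extracted from the ETH-hardness of the $2\to4$ norm [BBH+12], using duality and an embedding of $\ell_{4/3}$ into $\ell_1$ [JS82]. That route stops at $\exp(\log^{1/2-\epsilon}d)$, so it leaves room for a factor $j^{o(1)}$.

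### 1.1 Our Results

We show that, under Gap-ETH, the polynomial-time approximability of the problem is $j^{\Theta(1)}$.

- **Upper bound (Theorem 12).** There is a polynomial-time $O(j^{1/4}\log 2j)$-approximation algorithm.
- **Lower bounds (Theorem 18).** Under Gap-ETH, no polynomial-time algorithm achieves a factor $j^{o(1)}$. Under ETH, none achieves $j^{1/(\log\log j)^\kappa}$. Both bounds hold already for hyperplanes.
- **The exponent (Theorem 20).** Under the planted sparse vector conjecture, no polynomial-time algorithm achieves $j^{1/4-\epsilon}$.

Coreset constructions often avoid the fitting problem by using a flat of larger dimension. Dimension $2j$ indeed allows a constant factor (Section 3). Our lower bound shows that dimension $j+j^{o(1)}$ does not even allow a factor $j^{o(1)}$.

The algorithm builds the orthogonal complement of the flat, a few directions at a time:

1. Project the points onto a subspace of dimension at most $2j$, and compute their Lewis weights. These are upper bounds on the sensitivities.
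2. Produce two candidate sets of directions. One consists of the bottom eigenvectors of a weighted covariance matrix. The other comes from linear programs, one for each input point.
3. Keep the cheaper set and repeat step 2 in its orthogonal complement.

The first candidate is good when a certain eigenvalue is small, and the second when it is large. The eigenvalue cancels in the product of the two bounds. The linear programs adapt an idea from sparse vector recovery [SWW12, DH14].

For the lower bounds, a direction in space encodes a family of local assignments to a formula. This is like a Sherali–Adams solution, except that the weights may be negative. The cost of the direction is the $\ell_1$ norm of the family, and its Euclidean length measures how deterministic the local assignments are.

The difficulty is that a ratio of an $\ell_1$ norm to an $\ell_2$ norm rewards vectors that concentrate on a tiny part of the formula. Such vectors say nothing about satisfiability. We rule them out by showing that the *first* moment of the $\ell_1$ norm on large sets of clauses controls its *fourth* moment on smaller sets (Lemma 14). The use of large random sets of clauses comes from birthday repetition [AIM14, MR17]. Our bounds have the same form as those of Manurangsi [Man17] for densest $k$-subgraph.

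We note three limitations. The lower bounds use ETH or Gap-ETH, not $\mathrm P\ne\mathrm{NP}$. The matching exponent $1/4$ rests on an average-case conjecture. We also treat only $z=1$.

**Organization of this paper:** Section 2 gives definitions and the results that we quote. Section 3 reduces the dimension to $2j$. Section 4 gives the algorithm, and Section 5 proves the worst-case lower bounds. Section 6 treats the exponent $1/4$.

## 2 Preliminaries

In this section, we fix notation and state the earlier results that we use. A *subspace* is linear and a *flat* is affine. We write $\Pi_U$ for the orthogonal projection onto $U$, and $\|\cdot\|$ for the Euclidean norm. We let $\mathrm{OPT}_j(P)$ be the minimum of $\mathrm{dist}(P,F)$ over all $j$-flats $F$.

**Definition 1 (Cost of a set of directions).** For a subspace $U$ and a vector $u$, let
$$\mathrm{cost}(U)=\sum_{p\in P}\|\Pi_Up\|=\mathrm{dist}(P,U^\perp),\qquad \mathrm{cost}(u)=\sum_{p\in P}|\langle p,u\rangle| .$$

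The cost of a subspace is monotone under inclusion and subadditive over orthogonal sums.

**Theorem 2 (Lewis weights [Lew78, CP15]).** Let $P$ consist of nonzero points that span $\mathbb R^D$. In polynomial time one can compute weights $w_p>0$ such that the matrix $M=\sum_p pp^T/w_p$ satisfies
$$\sum_p w_p\le 2D\qquad\text{and}\qquad p^TM^{-1}p\le w_p^2\ \text{ for all }p .$$

The exact Lewis weights have sum $D$ and give equality in the second condition. The stated form follows by approximating them within a factor $1.1$ and multiplying by $1.1^3$. Writing $\|u\|_M^2=u^TMu$, we get
$$|\langle p,u\rangle|\le w_p\|u\|_M. \tag{1}$$
It follows that $\|u\|_M\le \mathrm{cost}(u)$, so $w_p$ bounds the sensitivity of $p$ for hyperplanes through the origin.

Inputs are rational. We describe the algorithm in exact arithmetic. A nonzero optimum is at least $2^{-\mathrm{poly}}$ in the input length, so it suffices to compute eigenvectors and solve convex programs to polynomially many bits.

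**Definition 3 (Gap-3SAT and Gap-ETH [Din16, MR17]).** A 3-CNF formula with $m$ clauses is *$\delta$-far* if every assignment violates at least $\delta m$ clauses. Gap-3SAT$_\delta$ is the problem of distinguishing satisfiable formulas from $\delta$-far ones. Gap-ETH states that, for some $\delta,\epsilon>0$, this problem cannot be solved in time $O(2^{\epsilon m})$.

ETH states that, for some $\epsilon>0$, 3SAT on $n$ variables cannot be solved in time $O(2^{\epsilon n})$. The sparsification lemma and the quasi-linear PCP theorem give the following.

**Theorem 4 (A gap from ETH [IPZ01, Din07]).** Under ETH, there are constants $\delta,a>0$ such that Gap-3SAT$_\delta$ cannot be solved in time $2^{O(m/\log^a m)}$.

**Definition 5 (The repeated clause–variable game).** A referee draws clauses $C_1,\dots,C_r$ independently and uniformly, and draws a uniform variable $y_i$ from each $C_i$. One player sees the clauses and answers with an assignment to the variables of each. The other sees $y_1,\dots,y_r$ and answers with a value for each. They win if, for every $i$, the $i$-th assignment satisfies $C_i$ and agrees with the $i$-th value on $y_i$.

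For $r=1$ and a $\delta$-far formula, this is a projection game of value at most $1-\delta/3$. The $r$-fold repetition of a projection game of value at most $1-\epsilon$ has value at most $(1-\epsilon^2/16)^r$. This gives the next statement.

**Theorem 6 (Parallel repetition [Rao11, DS14]).** For a $\delta$-far formula, any randomized strategy wins the game of Definition 5 with probability at most $(1-\delta^2/144)^r$.

## 3 Dimension Reduction

In this section, we show that it suffices to fit a subspace in dimension at most $2j$. As in [VX12], we project the points onto a low-dimensional shape of small cost. We find that shape using the convex relaxation of Lerman, McCoy, Tropp and Zhang [LMTZ15].

**Theorem 7 (Reduction to dimension $2j$).** Suppose that for point sets spanning $\mathbb R^D$, with $j<D\le2j$, one can find in polynomial time a $j$-subspace whose cost is within a factor $\alpha$ of the best $j$-subspace. Then the general problem has a polynomial-time $(2\alpha+8)$-approximation.

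*Proof.* Translate an optimal flat so that it passes through the input point $p_0$ nearest to it. This adds at most $|P|\cdot\mathrm{dist}(p_0,F^*)\le \mathrm{OPT}_j(P)$ to the cost, where $F^*$ is the optimal flat. We try every input point as the origin. We may therefore assume that the best $j$-subspace $F_0$ has cost $\Gamma\le2\,\mathrm{OPT}_j(P)$. If $\Gamma=0$, we find such a subspace from the span of $P$.

Otherwise consider the convex program
$$\text{minimize }\sum_p\|Xp\|\quad\text{subject to}\quad 0\preceq X\preceq I,\quad \mathrm{tr}\,X=d-j .$$
The projection onto $F_0^\perp$ is feasible, so we can find a feasible $X$ of value at most $2\Gamma$. Let $H$ be spanned by the eigenvectors of $X$ with eigenvalue below $1/2$. Since $\mathrm{tr}(I-X)=j$, we have $\dim H\le 2j$. Also $\mathrm{dist}(p,H)\le2\|Xp\|$, so $\mathrm{dist}(P,H)\le4\Gamma$.

Let $P'$ be the projection of $P$ onto $H$, and let $H'$ be its span. If $\dim H'\le j$, return any $j$-subspace containing $H'$. Otherwise, projecting $F_0$ onto $H'$ shows that some $j$-subspace of $H'$ has cost at most $\Gamma$ for $P'$. The assumed algorithm returns $F\subset H'$ with $\mathrm{dist}(P',F)\le\alpha\Gamma$. By the triangle inequality, $\mathrm{dist}(P,F)\le(\alpha+4)\Gamma$. ∎

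## 4 Upper Bound on the Approximation Factor

In this section, $P$ spans $\mathbb R^D$ and $j<D$. We discard points at the origin, and take $w_p$ and $M$ from Theorem 2. Let $U^*$ be a subspace of dimension $D-j$ and minimum cost, and put $\Gamma=\mathrm{cost}(U^*)$. For a subspace $Y$, let $M_Y$ be the operator $\Pi_YM\Pi_Y$ on $Y$. It is positive definite.

### 4.1 Two ways to find cheap directions

The first way uses small eigenvalues of $M$.

**Lemma 8 (Spectral bound).** Every subspace $U$ satisfies $\mathrm{cost}(U)\le\sqrt{2D\,\mathrm{tr}\,M_U}$.

*Proof.* By Cauchy–Schwarz, $\big(\sum_p\|\Pi_Up\|\big)^2\le\big(\sum_pw_p\big)\big(\sum_p\|\Pi_Up\|^2/w_p\big)$. The last sum equals $\mathrm{tr}\,M_U$. ∎

The second way works when there are no small eigenvalues. We first show that a cheap subspace has a large part in which every direction is much cheaper.

**Lemma 9 (Uniformly cheap directions).** Every subspace $U$ of dimension $\sigma\ge1$ contains a subspace $U'$ of dimension at least $\sigma/2$ such that
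$$\mathrm{cost}(u)\le\sqrt{2/\sigma}\;\mathrm{cost}(U)\,\|u\|\quad\text{for all }u\in U' .$$

*Proof.* Let $q_p=\Pi_Up$. Define the operator $R=\sum_p q_pq_p^T/\|q_p\|$ on $U$, omitting terms with $q_p=0$. Its trace is $\mathrm{cost}(U)$. By Cauchy–Schwarz, $\mathrm{cost}(u)^2\le\mathrm{cost}(U)\cdot u^TRu$ for $u\in U$. Let $U'$ be spanned by the eigenvectors of $R$ with eigenvalue at most $2\,\mathrm{cost}(U)/\sigma$. At most $\sigma/2$ eigenvalues are larger than this. ∎

**Lemma 10 (Linear programming bound).** Let $Y$ be a subspace with $M_Y\succeq\lambda I$, where $\lambda>0$. Suppose that $Y$ contains a subspace $U$ of dimension $\sigma\geq 1$ and cost at most $\Gamma$. Given only $Y$, we can find in polynomial time a unit vector $u\in Y$ with
$$\mathrm{cost}(u)\le\frac{\sqrt8\,\Gamma^2}{\sigma^{3/2}\sqrt\lambda}.$$

*Proof.* For each $p$, let $g_p=M_Y^{-1}\Pi_Yp\in Y$. For each nonzero $g_p$, solve the linear program
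$$\text{minimize }\mathrm{cost}(u)\quad\text{subject to}\quad u\in Y,\quad\langle g_p,u\rangle=1. \tag{2}$$
Normalize the solutions and return the cheapest.

By (1), $\|g_p\|_M^2=\langle p,g_p\rangle\le w_p\|g_p\|_M$. Hence
$$\|g_p\|\le w_p/\sqrt\lambda. \tag{3}$$

Take $U'\subset U$ from Lemma 9, and let $\Pi$ be the projection onto $U'$. The operator $\sum_p g_p(\Pi_Yp)^T/w_p=M_Y^{-1}M_Y$ is the identity on $Y$. Multiplying by $\Pi$ and taking traces gives
$$\frac\sigma2\le\dim U'=\sum_p\frac{\langle\Pi g_p,\Pi p\rangle}{w_p}\le\Gamma\max_p\frac{\|\Pi g_p\|}{w_p}. \tag{4}$$

Fix a point $p$ that attains this maximum. The vector $\Pi g_p/\|\Pi g_p\|^2$ lies in $U'$ and is feasible for (2). So the solution $u$ of (2) has cost at most $\Gamma\sqrt{2/\sigma}\,/\,\|\Pi g_p\|$. The constraint in (2) forces $\|u\|\ge1/\|g_p\|$. Using (3) and (4),
$$\frac{\mathrm{cost}(u)}{\|u\|}\le\Gamma\sqrt{\frac2\sigma}\cdot\frac{\|g_p\|}{\|\Pi g_p\|}\le\Gamma\sqrt{\frac2\sigma}\cdot\frac{2\Gamma}{\sigma\sqrt\lambda}.\qquad∎$$

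### 4.2 The approximation algorithm

We now combine the two bounds.

**Lemma 11 (One phase).** Let $W$ be a subspace of dimension $j+\tau$, where $\tau\ge1$, and let $s=\lceil\tau/8\rceil$. In polynomial time we can find an $s$-dimensional subspace of $W$ of cost at most $3D^{1/4}\Gamma$.

*Proof.* Let $e_1,e_2,\dots$ be an orthonormal eigenbasis of $M_W$, in increasing order of eigenvalue. Let $\lambda$ be the eigenvalue of $e_s$. The first candidate is $U_1=\mathrm{span}(e_1,\dots,e_s)$. By Lemma 8,
$$\mathrm{cost}(U_1)\le\sqrt{2Ds\lambda}.$$

For the second candidate, we choose orthonormal vectors $u_1,\dots,u_s$ in turn. To choose $u_i$, let $Y$ be the orthogonal complement in $W$ of $e_1,\dots,e_{s-1},u_1,\dots,u_{i-1}$. Then $M_Y\succeq\lambda I$. The codimension of $Y$ in $W$ is at most $2(s-1)<\tau/4$. Therefore
$$\dim(U^*\cap Y)\ge\dim Y-j>3\tau/4 ,$$
and $U^*\cap Y$ has cost at most $\Gamma$. Let $u_i$ be the vector given by Lemma 10. The span $U_2$ of $u_1,\dots,u_s$ satisfies
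$$\mathrm{cost}(U_2)\le \frac{s\sqrt8\,\Gamma^2}{(3\tau/4)^{3/2}\sqrt\lambda}.$$

Since $s\le\tau$, multiplying the two bounds gives
$$\mathrm{cost}(U_1)\,\mathrm{cost}(U_2)\le4(4/3)^{3/2}\sqrt D\,\Gamma^2\le9\sqrt D\,\Gamma^2 .$$
We return the cheaper candidate. ∎

**Theorem 12 (Approximation algorithm for $L_1$ subspace fitting).** Given $P\subset\mathbb Q^d$ and $1\le j<d$, one can compute in polynomial time a $j$-flat $F$ with
$$\mathrm{dist}(P,F)\le O(j^{1/4}\log 2j)\cdot\mathrm{OPT}_j(P).$$

*Proof.* By Theorem 7, it suffices to fit a subspace when $D\le2j$. Start with $W=\mathbb R^D$. While $\dim W>j$, apply Lemma 11 and replace $W$ by the orthogonal complement, within $W$, of the subspace found.

Each phase multiplies $\dim W-j$ by at most $7/8$. So after $O(\log 2j)$ phases we have $\dim W=j$. At that point $W^\perp$ is the orthogonal sum of the subspaces found, and
$$\mathrm{dist}(P,W)=\mathrm{cost}(W^\perp)\le O(\log 2j)\cdot3(2j)^{1/4}\,\Gamma.\qquad∎$$

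For hyperplanes there is only one phase, and the factor is $O(d^{1/4})$.

## 5 Lower Bounds on the Approximation Factor

In this section, we reduce Gap-3SAT$_\delta$ to subspace fitting. We first build a vector space with two norms whose ratio detects satisfiability. We then turn the norms into a point set.

Let $\varphi$ be a formula with $m$ clauses. Let $K\ge2$ be an integer with $m\ge C_\delta K^4$, where $C_\delta\geq 8$ is a sufficiently large constant. Put
$$\ell=\lceil m/K\rceil,\qquad r=\Big\lfloor\frac{\ell^4}{2m^3}\Big\rfloor,\qquad n_0=\binom m\ell 8^\ell,\qquad \gamma=\sqrt2\,\Big(1-\frac{\delta^2}{144}\Big)^{r/2}.$$
Then $m/(4K^4)\le r\le\ell$, and $n_0\le(8eK)^\ell=2^{O(m\log K/K)}$.

### 5.1 Signed local assignments

For a set $S$ of clauses, let $v(S)$ be the set of variables that occur in $S$. The *marginal* on $Z'\subset Z$ of a function $f:\{0,1\}^Z\to\mathbb R$ is obtained by summing $f$ over the variables in $Z\setminus Z'$. Taking a marginal does not increase the $\ell_1$ norm.

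**Definition 13 (Consistent families).** A *consistent family* $x$ has one function $x_T:\{0,1\}^{v(T)}\to\mathbb R$ for each set $T$ of $\ell$ clauses, subject to two conditions:

1. $x_T(\alpha)=0$ whenever $\alpha$ violates a clause of $T$;
2. for all $T$ and $T'$, the marginals of $x_T$ and $x_{T'}$ on $v(T)\cap v(T')$ are equal.

The consistent families form a vector space $V$, defined by linear equations in at most $n_0$ coordinates.

Let $x\in V$. If a set $Z$ of variables lies in some $v(T)$, let $x_Z$ be the marginal of $x_T$ on $Z$. By condition 2, it does not depend on $T$. For a set $S$ of at most $\ell$ clauses, put
$$A(S)=\|x_{v(S)}\|_1 .$$
We use two facts. First, $A(S)\le A(S')$ whenever $S\subset S'$. Second, by condition 1, $x_{v(S)}$ is supported on assignments that satisfy every clause of $S$.

Let $T$ be a uniform set of $\ell$ clauses. Draw $C_1,\dots,C_r$ and $y_1,\dots,y_r$ as in Definition 5, and put $S=\{C_1,\dots,C_r\}$ and $Z=\{y_1,\dots,y_r\}$. Define
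$$L(x)=\mathbb E_T\|x_T\|_1,\qquad Q(x)=\mathbb E_Z\|x_Z\|^2 .$$

If $\varphi$ has a satisfying assignment, let $x_T$ be the indicator of its restriction to $v(T)$. This family is consistent and has
$$L(x)=Q(x)=1. \tag{5}$$

The next lemma is what prevents concentration.

**Lemma 14 (The first moment controls the fourth).** Every $x\in V$ satisfies $\mathbb E_S\,A(S)^4\le2L(x)^4$.

*Proof.* Let $T_1,\dots,T_4$ be independent uniform sets of $\ell$ clauses, and let $I$ be their intersection. By monotonicity, $A(I)^4\le A(T_1)A(T_2)A(T_3)A(T_4)$. By independence,
$$\mathbb E\,A(I)^4\le L(x)^4. \tag{6}$$

The size of $I$ has mean $\mu=\ell^4/m^3\ge8$. Two given clauses both lie in $I$ with probability at most $(\ell/m)^8$, so the variance of $|I|$ is at most $\mu$. By Chebyshev's inequality, $|I|\ge\mu/2\ge r$ with probability at least $1-4/\mu\ge1/2$.

Conditioned on its size, each of $I$ and $S$ is a uniform set of clauses, and $|S|\le r$ always. So for any fixed value of $|I|$ that is at least $r$, we can couple the two sets so that $S\subset I$. Monotonicity gives $\mathbb E\,A(I)^4\ge\frac12\,\mathbb E\,A(S)^4$. Together with (6), this proves the lemma. ∎

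**Lemma 15 (Soundness).** If $\varphi$ is $\delta$-far, then $Q(x)\le\gamma L(x)^2$ for every $x\in V$.

*Proof.* We use $x$ to play the game of Definition 5. The first player knows $S$, and draws $\alpha\in\{0,1\}^{v(S)}$ with probability proportional to $|x_{v(S)}(\alpha)|$. The second player knows $Z$, and independently draws $\beta\in\{0,1\}^Z$ with probability proportional to $|x_Z(\beta)|$. They answer according to $\alpha$ and $\beta$. A player whose function is zero answers arbitrarily.

Let $\omega\in[0,1]$ be the probability that they win, given the questions. If both functions are nonzero, then $\alpha$ satisfies $S$, so they win whenever $\alpha|_Z=\beta$. Since $x_Z$ is a marginal of $x_{v(S)}$,
$$\|x_Z\|^2=\sum_\alpha x_{v(S)}(\alpha)\,x_Z(\alpha|_Z)\le\|x_{v(S)}\|_1\|x_Z\|_1\,\omega\le A(S)^2\omega .$$
This also holds if either function is zero.

Take expectations and apply Cauchy–Schwarz. Using $\omega^2\le\omega$, Lemma 14 and Theorem 6,
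$$Q(x)\le\big(\mathbb E\,A(S)^4\big)^{1/2}\big(\mathbb E\,\omega\big)^{1/2}\le\sqrt2\,L(x)^2\,(1-\delta^2/144)^{r/2}.\qquad∎$$

### 5.2 The point set

Let $t$ be the largest power of two with $t^4\le1/(2\gamma)$. Since $C_\delta$ is large, we have
$$8\le t\le n_0\qquad\text{and}\qquad \log t=\Omega_\delta(m/K^4).$$

**Lemma 16 (A gap for hyperplanes).** In time $n_0^{O(1)}$ we can construct a multiset $P_0\subset\mathbb Q^{n_0}$ with the following properties.

1. If $\varphi$ is satisfiable, then some unit vector has cost at most $2$.
2. If $\varphi$ is $\delta$-far, then every unit vector has cost at least $t^2$.

*Proof.* We first compute the quadratic form $Q$. At most $n_0$ sets $Z$ have positive probability. If $\pi$ is the distribution of $y_1$, then the probability of $Z$ is
$$\sum_{Z'\subset Z}(-1)^{|Z\setminus Z'|}\,\pi(Z')^r .$$
So $Q$ can be computed in time $n_0^{O(1)}$.

Next we make the form positive definite. Let $\|x\|$ be the Euclidean norm of the list of all values $x_T(\alpha)$, and set
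$$Q'(x)=Q(x)+2^{-m}\binom m\ell^{-2}\|x\|^2 .$$
We have $\|x\|\le\binom m\ell L(x)$ and $2^{-m}\le\gamma$. So if $\varphi$ is $\delta$-far, Lemma 15 gives
$$Q'(x)\le2\gamma L(x)^2\le t^{-4}L(x)^2\quad\text{for all }x\in V. \tag{7}$$

Compute a rational basis $b_1,\dots,b_h$ of $V$ that is orthogonal with respect to $Q'$. Scale each vector by a power of two so that $1\le Q'(b_i)<4$. For $u\in\mathbb R^h$, write $x(u)=\sum_iu_ib_i$. Then
$$\|u\|^2\le Q'(x(u))\le4\|u\|^2 .$$
For each pair $(T,\alpha)$, create the point
$$p_{T,\alpha}=\binom m\ell^{-1}\big((b_1)_T(\alpha),\dots,(b_h)_T(\alpha)\big)\in\mathbb Q^h .$$
For this point set, $\mathrm{cost}(u)=L(x(u))$.

If $\varphi$ is satisfiable, the family in (5) corresponds to a vector $u$ with $\mathrm{cost}(u)=1$ and $\|u\|\ge1/2$. If $\varphi$ is $\delta$-far, then (7) gives $\mathrm{cost}(u)\ge t^2\|u\|$ for all $u$.

Finally, add $n_0-h$ new coordinates. For each new coordinate vector $e$, add the point $t^2e$. Both properties are preserved. ∎

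**Theorem 17 (The reduction).** From $\varphi$ and $K$ we can compute, in time $2^{O(m\log K/K)}$, an instance $(P,j)$ and numbers $g,\Lambda>0$ with
$$j\ge2^{m/K},\qquad g\ge j^{\,c_\delta/(K^3\log K)},$$
where $c_\delta>0$ depends only on $\delta$, such that the following hold.

1. If $\varphi$ is satisfiable, then $\mathrm{OPT}_j(P)\le\Lambda/g$.
2. If $\varphi$ is $\delta$-far, then every flat $F$ of dimension at most $j+g$ has $\mathrm{dist}(P,F)\ge2\Lambda$.

*Proof.* Write $\mathbb R^{tn_0}$ as an orthogonal sum of $t$ copies of $\mathbb R^{n_0}$. Place a copy of $P_0$ in each, and call the union $P_1$. Set
$$P=P_1\cup(-P_1),\qquad j=tn_0-t,\qquad \Lambda=t^2,\qquad g=t/4 .$$
We have $j\geq n_0\ge 2^{m/K}$ and $\log j=O(m\log K/K)$. Since $\log g=\Omega_\delta(m/K^4)$, the bound on $g$ follows.

Suppose that $\varphi$ is satisfiable. In each copy take a unit vector of cost at most $2$. These $t$ vectors are orthonormal. Their orthogonal complement is a $j$-subspace of cost at most $4t=\Lambda/g$ for $P$.

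Suppose that $\varphi$ is $\delta$-far. A flat $F$ of dimension at most $j+g$ lies in some hyperplane $\{y:\langle u,y\rangle=b\}$ with $\|u\|=1$. Write $u=(u_1,\dots,u_t)$. By Lemma 16,
$$\mathrm{dist}(P,F)\ge\sum_{p\in P_1}\big(|\langle u,p\rangle-b|+|\langle u,p\rangle+b|\big)\ge2\sum_{p\in P_1}|\langle u,p\rangle|\ge2t^2\sum_i\|u_i\|\ge2\Lambda.\qquad∎$$

Call an algorithm a *relaxed $g$-approximation* if it returns a flat of dimension at most $j+g$ and cost at most $g\cdot\mathrm{OPT}_j(P)$. Every ordinary $g$-approximation is one.

**Theorem 18 (Hardness of $L_1$ subspace fitting).** Let $N$ denote the input length.

1. Assume Gap-ETH. For every $B\geq 1$ there is a $c>0$ such that no algorithm running in time $O(N^B)$ is a relaxed $j^c$-approximation.
2. Assume ETH. There is a constant $\kappa$ such that no polynomial-time algorithm is a relaxed $j^{1/(\log\log j)^\kappa}$-approximation, for $j$ large.

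For ordinary approximation algorithms, both statements hold even when $j=d-1$.

*Proof.* Run the algorithm on the instance of Theorem 17. If it is a relaxed $g$-approximation, its output has cost at most $\Lambda$ when $\varphi$ is satisfiable, and at least $2\Lambda$ when $\varphi$ is $\delta$-far. So it solves Gap-3SAT$_\delta$ in time $2^{O(Bm\log K/K)}$.

For part 1, take $\delta$ and $\epsilon$ from Definition 3. Choose a constant $K$ so large that this time is at most $2^{\epsilon m}$, and put $c=c_\delta/(K^3\log K)$.

For part 2, take $\delta$ and $a$ from Theorem 4, and choose $K=\lceil\log^{a+1}m\rceil$. The time is then $2^{O(m/\log^am)}$. Since $j\ge2^{m/K}$, we have $\log\log j=\Omega(\log m)$. Hence $c_\delta/(K^3\log K)\ge(\log\log j)^{-(3a+5)}$ for large $m$.

For hyperplanes, use the instance $P_0\cup(-P_0)$ with $j=n_0-1$. Its optimum is at most $4$ if $\varphi$ is satisfiable, and at least $2t^2$ if $\varphi$ is $\delta$-far. The same argument applies. ∎

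The reduction is deterministic. So the randomized forms of the two hypotheses rule out randomized algorithms as well.

## 6 The Exponent $1/4$

The exponent $c$ in Theorem 18 is small, and it depends on the running time allowed. In this section, we observe that a standard average-case conjecture gives exactly the exponent of Theorem 12.

Fix $\epsilon\in(0,1/4)$ and put $\rho=d^{-1/2+\epsilon}$. Consider two distributions on sets of $4d$ points in $\mathbb R^d$.

- In the *null* distribution, the points are independent standard Gaussians.
- In the *planted* distribution, a uniform unit vector $u$ is drawn first. The points are then independent. Each is standard Gaussian in $u^\perp$, and has the independent component $\sqrt{1-\rho}\,b+\sqrt\rho\,\xi$ along $u$. Here $\xi$ is a standard Gaussian, and $b$ is $\pm\rho^{-1/2}$ with probability $\rho/2$ each and is $0$ otherwise.

**Conjecture 19 (Planted sparse vector).** For every such $\epsilon$, no polynomial-time algorithm distinguishes the two distributions with error probability $o(1)$.

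Mao and Wein [MW21] prove that low-degree polynomial tests fail in this range, even without the noise $\xi$. The noise is included because lattice reduction solves the noiseless problem [ZSWB22].

**Theorem 20 (Optimality of the exponent).** Under Conjecture 19, for every $\epsilon>0$, there is no polynomial-time $j^{1/4-\epsilon}$-approximation algorithm, even when $j=d-1$.

*Proof.* We may assume that $\epsilon<1/4$. In the planted case, $\mathrm{cost}(u)$ has mean at most $8d\sqrt\rho$ and variance at most $4d$. So it is at most $9d\sqrt\rho$ with probability $1-o(1)$.

In the null case, Gordon's min–max inequality [Gor85] gives
$$\mathbb E\min_{\|u\|=1}\mathrm{cost}(u)\ \ge\ 4d\sqrt{2/\pi}-\sqrt{4d}\cdot\sqrt d\ >\ 1.1\,d .$$
This minimum is a $\sqrt{4d}$-Lipschitz function of the Gaussian coordinates. It therefore exceeds $d$ with probability $1-o(1)$.

Add the reflection $-p$ of each point, so that some optimal hyperplane passes through the origin. The optima in the two cases then differ by a factor of at least $1/(9\sqrt\rho)=d^{1/4-\epsilon/2}/9$. For large $d$, this exceeds $j^{1/4-\epsilon}$. ∎

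## References

- [AIM14] S. Aaronson, R. Impagliazzo, D. Moshkovitz. AM with multiple Merlins. CCC 2014.
- [BBH+12] B. Barak, F. Brandão, A. Harrow, J. Kelner, D. Steurer, Y. Zhou. Hypercontractivity, sum-of-squares proofs, and their applications. STOC 2012.
- [CP15] M. Cohen, R. Peng. $\ell_p$ row sampling by Lewis weights. STOC 2015.
- [CW15] K. Clarkson, D. Woodruff. Input sparsity and hardness for robust subspace approximation. FOCS 2015.
- [DH14] L. Demanet, P. Hand. Scaling law for recovering the sparsest element in a subspace. Information and Inference, 2014.
- [Din07] I. Dinur. The PCP theorem by gap amplification. J. ACM, 2007.
- [Din16] I. Dinur. Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. ECCC, 2016.
- [DS14] I. Dinur, D. Steurer. Analytical approach to parallel repetition. STOC 2014.
- [DTV11] A. Deshpande, M. Tulsiani, N. Vishnoi. Algorithms and hardness for subspace approximation. SODA 2011.
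- [DV07] A. Deshpande, K. Varadarajan. Sampling-based dimension reduction for subspace approximation. STOC 2007.
- [FL11] D. Feldman, M. Langberg. A unified framework for approximating and clustering data. STOC 2011.
- [GF25] D. Greenhut, D. Feldman. $k$-PCA for (non-squared) Euclidean distances: polynomial time approximation. Preprint, 2025.
- [Gor85] Y. Gordon. Some inequalities for Gaussian processes and applications. Israel J. Math., 1985.
- [GRSW12] V. Guruswami, P. Raghavendra, R. Saket, Y. Wu. Bypassing UGC from some optimal geometric inapproximability results. SODA 2012.
- [IPZ01] R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? JCSS, 2001.
- [JS82] W. Johnson, G. Schechtman. Embedding $\ell_p^m$ into $\ell_1^n$. Acta Math., 1982.
- [Lew78] D. Lewis. Finite dimensional subspaces of $L_p$. Studia Math., 1978.
- [LMTZ15] G. Lerman, M. McCoy, J. Tropp, T. Zhang. Robust computation of linear models by convex relaxation. Found. Comput. Math., 2015.
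- [LMW26] H. Lin, V. Mirrokni, D. Woodruff. Nearly optimal strong coresets for $\ell_p$ subspace approximation. arXiv:2608.26047.
- [LS10] M. Langberg, L. Schulman. Universal $\epsilon$-approximators for integrals. SODA 2010.
- [Man17] P. Manurangsi. Almost-polynomial ratio ETH-hardness of approximating densest $k$-subgraph. STOC 2017.
- [MR17] P. Manurangsi, P. Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. ICALP 2017.
- [MW21] C. Mao, A. Wein. Optimal spectral recovery of a planted vector in a subspace. Preprint, 2021.
- [Rao11] A. Rao. Parallel repetition in projection games and a concentration bound. SIAM J. Comput., 2011.
- [SV07] N. Shyamalkumar, K. Varadarajan. Efficient subspace approximation algorithms. SODA 2007.
- [SW18] C. Sohler, D. Woodruff. Strong coresets for $k$-median and subspace approximation: goodbye dimension. FOCS 2018.
- [SWW12] D. Spielman, H. Wang, J. Wright. Exact recovery of sparsely-used dictionaries. COLT 2012.
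- [VX12] K. Varadarajan, X. Xiao. On the sensitivity of shape fitting problems. FSTTCS 2012; arXiv:1209.4893.
- [ZSWB22] I. Zadik, M. J. Song, A. Wein, J. Bruna. Lattice-based methods surpass sum-of-squares in clustering. COLT 2022.
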